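\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{}
\renewcommand{\theassumption}{A\arabic{assumption}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Finite-Sample Type 1 Error Control for Bayesian Machine Learning in Randomized Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covariate adjustment by machine learning can reduce the size of a randomized trial, but its usual guarantees are asymptotic and assume that the learner converges. We prove that, for Bayesian learners, randomization can take the place of these assumptions. Consider a 1:1 trial and a working model with an arbitrary prior on the outcome distributions given covariates, fitted once to all of the unblinded data. We require only a symmetric unimodal prior for a scalar that multiplies the contrast between the arms. Let $p$ be the posterior probability that the marginal treatment effect is not positive, and let $p^*$ be the largest value of $p$ obtained by switching at most one treatment label. If treatment has no effect, then $\P(p^*\le\alpha)\le\alpha$ and $\P(p\le\alpha)\le4\alpha$ for all $\alpha<1/2$. This holds for every sample size, number of covariates and data distribution, however wrong the model is, and without sample splitting. We derive bounds for logistic, linear and probit regression with arbitrary priors on the covariate effects. We also show that the test attains the semiparametric power bound when the posterior is consistent, with no rate of contraction required. The proof rests on a new inequality for positive functions on the discrete cube.
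\end{abstract}

\section{Introduction}

Baseline covariates that predict the outcome can be used to increase the power of a randomized trial. Machine learning promises to find more of this signal than a small prespecified regression does. For a primary analysis, however, the gain is of little use unless the type 1 error is controlled when the learner is wrong or unstable.

Williams, Rosenblum and D\'iaz (2021) studied this problem for ordinal and time-to-event outcomes. Their theory of Wald tests allows a misspecified learner, provided that it converges to some limit and is either parametric or cross-fitted. They point out that convergence has to be verified separately for each learner. In their simulations of 5\% tests with prognostic covariates, $\ell_1$-regularized regression had type 1 error between 0.07 and 0.09 at $n=100$. For the restricted mean survival time, random forests without cross-fitting had type 1 error near 0.30 at every sample size. They call for tests suited to small samples.

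Most related results are also asymptotic (Wager et al., 2016; Chernozhukov et al., 2018; Van Lancker et al., 2024). Without convergence, cross-fitted statistics need not be normal (He and Yan, 2026). Normality can be recovered under a locality condition (Fava, 2026), or by training only on earlier participants (Li and Zhao, 2026). Sandoval et al.\ (2026) give finite-sample intervals from concentration inequalities. Randomization tests are exact under the hypothesis of no effect, for any statistic (Fisher, 1935; Rosenbaum, 2002; Zhao and Ding, 2021). They discard the measure of uncertainty supplied by the model, and they require either refitting under many assignments or a fit that is blind to treatment.

Bayesian learners, such as sums of trees (Chipman et al., 2010), Gaussian processes and model averaging, supply a measure of uncertainty from a single fit. A Bayesian trial typically declares success when the posterior probability of benefit exceeds a threshold such as 0.975. The error rate of this rule is usually assessed by simulating a few scenarios. Theory with an infinite-dimensional nuisance parameter proceeds through Bernstein--von Mises theorems. These need posterior contraction at the truth, and often a modified prior or a corrected posterior (Ray and van der Vaart, 2020; Breunig et al., 2025a,b). Under misspecification, even parametric posteriors are in general miscalibrated (Kleijn and van der Vaart, 2012). Other proposals build randomization into the Bayesian calculation, through posterior predictive $p$-values (Rubin, 1984; Ding and Guo, 2023) or a randomization likelihood (Huch et al., 2025).

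In Section~\ref{sec:main} we show that the posterior probability itself controls the type 1 error, in finite samples and whatever the prior says about the covariates. The model may overfit, the posterior may be multimodal, and it need not converge. To our knowledge this is the first guarantee of its kind with an unrestricted nuisance prior. The closest finite-sample precedents are low dimensional. Altham (1969) identified Fisher's exact $p$-value for a $2\times2$ table with a posterior probability. Casella and Berger (1987) showed, for symmetric location families on the line with monotone likelihood ratio, that symmetric unimodal priors give posterior probabilities no smaller than a small one-sided $p$-value. Our condition on the treatment contrast is theirs. The new difficulty is that the posterior also chooses the adjustment, after seeing which adjustment favors the treatment.

Section~\ref{sec:conv} transfers the result to conventional regression models. It gives Bayesian, infinite-dimensional counterparts to the robustness of regression-based tests found by Rosenblum and van der Laan (2009) and Wang et al.\ (2019). Section~\ref{sec:power} treats power and the hypothesis of zero marginal effect. Section~\ref{sec:examples} shows which conditions cannot be dropped. Proofs are in the appendices.

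\section{Estimands}

Participant $i=1,\ldots,n$ has study arm $A_i\in\{-1,1\}$, where $1$ denotes treatment, and \emph{blinded record} $Z_i$. The record contains the baseline covariates $W_i$ and the possibly censored outcome $Y_i$. Larger outcomes are better. We write $A=(A_1,\ldots,A_n)$ and $Z=(Z_1,\ldots,Z_n)$. The estimand is a contrast $\psi(F_1,F_{-1})$ between the marginal outcome distributions in the two arms.

\subsection{Ordinal Outcomes}

For independent $Y\sim F_1$ and $Y'\sim F_{-1}$, the centered Mann--Whitney estimand is
\[
\psi=\P(Y>Y')+\tfrac12\P(Y=Y')-\tfrac12 .
\]
A difference in the mean of a score $h(Y)$ may be used instead, also for continuous outcomes.

\subsection{Time to Event Outcomes}

For event times on a discrete grid, the risk difference at time $k$ is the difference in the mean of $h(Y)=\one\{Y>k\}$. The difference in restricted mean survival time up to $K$ corresponds to $h(Y)=\min(Y,K)$.

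We use only one property of these estimands. For $\rho\in[-1,1]$, let $F_a^\rho=\frac{1+\rho}2F_a+\frac{1-\rho}2F_{-a}$. Then
\begin{equation}\label{eq:hom}
\psi(F_1^\rho,F_{-1}^\rho)=\rho\,\psi(F_1,F_{-1}),
\end{equation}
because each $\psi$ above is antisymmetric and is affine in each argument.

\section{Estimators}

\subsection{Working models}\label{sec:model}

Let $\theta$ index a pair $q_{\theta,1}(y\mid w)$, $q_{\theta,-1}(y\mid w)$ of conditional outcome distributions. It may consist of trees, Gaussian process paths, or a set of selected variables with their coefficients. The working model for arm $a$ is
\begin{equation}\label{eq:model}
\frac{1+\rho}2\,q_{\theta,a}(y\mid w)+\frac{1-\rho}2\,q_{\theta,-a}(y\mid w),\qquad \rho\in[-1,1].
\end{equation}
Thus $\rho$ multiplies the contrast between the arms and leaves their average unchanged. For a binary outcome, (\ref{eq:model}) says that the risk is $f_\theta(w)+\rho\,a\,g_\theta(w)$, for arbitrary functions $f_\theta$ and $g_\theta$ that keep it in $[0,1]$.

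Any Bayesian model for the two arms can be put in this form by adding $\rho$. Give each participant a latent label that equals $A_i$ with probability $(1+\rho)/2$. An existing sampler then updates $\theta$ given the latent labels.

Let $\psi(\theta)$ be the estimand at $\rho=1$, with marginal distributions computed by averaging over the observed covariates. By (\ref{eq:hom}), the estimand under (\ref{eq:model}) is $\rho\psi(\theta)$.

\subsection{Posterior probability of no benefit}

Let $\ell_i(\theta,a)$ be the likelihood of record $i$ under $q_{\theta,a}$. For a censored record, it is the probability of surviving beyond the censoring time. Define
\[
\bar\ell_i(\theta)=\frac{\ell_i(\theta,1)+\ell_i(\theta,-1)}2,\qquad
d_i(\theta)=\frac{\ell_i(\theta,1)-\ell_i(\theta,-1)}{\ell_i(\theta,1)+\ell_i(\theta,-1)}\in[-1,1],
\]
with $0/0=0$. The likelihood under (\ref{eq:model}) is
\begin{equation}\label{eq:lik}
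\prod_{i=1}^n\bar\ell_i(\theta)\{1+\rho A_id_i(\theta)\}.
\end{equation}
We call the distribution proportional to the prior times $\prod_i\bar\ell_i(\theta)$ the \emph{blinded posterior}.

Let $p=p(A)$ be the probability of $\rho\psi(\theta)\le0$ under the full posterior. Let $A^i$ denote $A$ with its $i$th entry reversed, and put
\[
p^*=\max\{p(A),p(A^1),\ldots,p(A^n)\}.
\]
So $p^*\le\alpha$ means that the conclusion survives a switch of any one treatment label, a requirement similar in spirit to the fragility index of Walsh et al.\ (2014). No refitting is needed. One obtains $p(A^i)$ by reweighting the posterior with $(1-\rho A_id_i)/(1+\rho A_id_i)$.

\subsection{Hypothesis tests that are valid in finite samples}\label{sec:main}

We use the following assumptions.

\begin{assumption}\label{a:null}
Given $Z$, the labels $A_1,\ldots,A_n$ are independent and uniform on $\{-1,1\}$.
\end{assumption}

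\begin{assumption}\label{a:prior}
The prior may depend on $Z$ but not on $A$, and the blinded posterior is proper. Given $\theta$, the prior of $\rho$ is symmetric and unimodal about zero. A point mass at zero is allowed.
\end{assumption}

Assumption \ref{a:null} is the null hypothesis. It holds under simple 1:1 randomization when treatment does not change the distribution of the observed record given covariates. It also holds under Fisher's sharp null hypothesis in a fixed population. Censoring may depend on covariates and outcomes in any way, but not on the arm. Assumption \ref{a:prior} is under the analyst's control.

\begin{theorem}\label{thm:main}
Assume \ref{a:null} and \ref{a:prior}. Then for every $n$ and every $\alpha\in(0,1/2)$,
\[
\P(p^*\le\alpha\mid Z)\le\alpha
\qquad\text{and}\qquad
\P(p\le\alpha\mid Z)\le4\alpha .
\]
\end{theorem}

The same bounds hold for the posterior probability of no harm, so two-sided tests follow.

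To see why the result is not obvious, suppose that the blinded posterior hesitates equally between several adjustments with the same variance. Suppose they give $z$-scores $z_1,z_2,\ldots$ for the treatment effect. The full posterior then weights the one-sided $p$-values $\Phi(-z_j)$ roughly in proportion to $\exp(z_j^2/2)$, where $\Phi$ is the normal distribution function. It therefore favors the most extreme result. Theorem~\ref{thm:main} shows that this selection needs no multiplicity correction, whatever the number of adjustments and the dependence among them.

The theorem has several further consequences.

First, whenever $p^*<1/2$, Fisher's randomization $p$-value based on the statistic $p^*$ is at most $p^*$. Evidence that convinces the Bayesian analyst thus also passes a randomization test, which need not be run.

Second, the prior may depend on $Z$. The blinded posterior can therefore be replaced by any ensemble fitted without treatment labels, such as the trees of a forest or the draws of a Markov chain that has not converged.

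Third, the theorem extends to 1:1 permuted blocks, matched pairs and cluster randomization with independent fair coins. In these designs the assignment distribution is unchanged when all labels in one group are reversed. Use one latent reversal per group in (\ref{eq:model}), and switch one group at a time in $p^*$. Conditioning on each group's labels up to sign then reduces the problem to \ref{a:null}, with groups as units.

Fourth, consider a binary outcome and a prior with $g_\theta\ge0$ and $\psi(\theta)>0$. For independent and identically distributed participants, the bounds then hold under the composite hypothesis that treatment is beneficial at no covariate value (Appendix~\ref{app:main}).

\subsection{Conventional regression models}\label{sec:conv}

When no single label is influential, $p$ itself has nearly the nominal level. The contrast then needs to be only approximately linear in its parameter.

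\begin{corollary}\label{cor:smooth}
Consider a model with likelihood $\prod_i\bar\ell_i(\theta)\{1+A_id_i(\theta,\tau)\}$, where $d_i$ is odd in the real parameter $\tau$. Assume \ref{a:null}, and \ref{a:prior} with $\tau$ in place of $\rho$. Suppose there are $\dot d_i(\theta)$ and $\epsilon_1,\epsilon_2\le1/4$ such that, with prior probability one,
\[
\max_i|\tau\dot d_i(\theta)|\le\epsilon_1,\qquad \sum_{i=1}^n|d_i(\theta,\tau)-\tau\dot d_i(\theta)|\le\epsilon_2 .
\]
Let $p$ be the posterior probability of $\tau\le0$. Then $\P(p\le\alpha\mid Z)\le\alpha\exp(6\epsilon_1+4\epsilon_2)$ for all $\alpha<1/2$.
\end{corollary}

For example, take logistic regression with log odds ratio $2\tau$, where $|\tau|\le\tau_n$. Place an arbitrary prior on the average $f(w)$ of the risks in the two arms. Then $d_i=s_i\{Y_i-f(W_i)\}$, where $s_i$ solves
\[
\tanh^{-1}\{s_if(W_i)\}+\tanh^{-1}[s_i\{1-f(W_i)\}]=\tau .
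\]
Since $\tanh^{-1}$ is superadditive and at least the identity on $[0,1)$, $s_i$ lies between $\tanh\tau$ and $\tau$. We may thus take $\epsilon_1=\tau_n$ and $\epsilon_2=n\tau_n^3/3$. If $\tau_n=o(n^{-1/3})$, the type 1 error is at most $\alpha\{1+o(1)\}$, uniformly over all priors for $f$ and all data. This range includes the effects of order $n^{-1/2}$ for which trials are powered.

Models with an unknown normal residual variance need no reparametrization. Suppose that treatment enters the working model only through
\[
u_i=\tau A_i+\sigma\varepsilon_i,\qquad \varepsilon_i\ \text{independent }N(0,1).
\]
Examples are the regression $Y_i=f(W_i)+u_i$, the ordinal probit model obtained by thresholding $f(W_i)+u_i$, and the censored log-normal model $\log Y_i=f(W_i)+u_i$. Give $\tau$ a flat prior, and give $v=\sigma^2$ the inverse gamma prior with shape $a_0>0$ and scale $b_0>0$. All other parameters have an arbitrary prior, independent of $(\tau,v)$ and free of $A$. Integrating them out gives the following structure.

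\begin{assumption}\label{a:latent}
The posterior of $(u,\tau,v)$, when proper, is proportional to
\[
v^{-n/2-a_0-1}\exp\left\{-\frac{\|u-\tau A\|_2^2+2b_0}{2v}\right\}\,G(\dd u)\,\dd\tau\,\dd v
\]
for a measure $G$ on $\mathbb R^n$ that may depend on $Z$ but not on $A$.
\end{assumption}

Let $p$ be the posterior probability of $\tau\le0$. Let $Q_\eta$ be the posterior probability of
\[
\mathcal R_\eta=\big\{|\tau|\,(\|u\|_3+\sqrt{b_0})\le\eta\,\sigma^2\big\},\qquad \|u\|_3=\Big(\sum_i|u_i|^3\Big)^{1/3}.
\]
If the posterior is improper, set $p=1$ and $Q_\eta=0$.

\begin{theorem}\label{thm:gauss}
Assume \ref{a:null}, \ref{a:latent} and $n\ge6$. There is a constant $C$, depending only on $a_0$, such that for all $\alpha<1/2$, $\eta\in(0,1/2]$ and $\delta\in[0,1)$,
\[
\P(p\le\alpha,\ Q_\eta\ge1-\delta\mid Z)\le\frac{\alpha\,e^{C\eta}}{1-\delta}.
\]
\end{theorem}

The quantity $Q_\eta$ can be read from the posterior draws. Suppose that, with posterior probability tending to one, $\sigma$ is bounded away from zero, $n^{-1}\sum_i|u_i|^3$ is bounded, and $|\tau|=o(n^{-1/3})$. Then $Q_{\eta_n}\to1$ for some $\eta_n\to0$, so the limiting type 1 error of the unmodified analysis is at most $\alpha$. No convergence of $f$ is needed, and $\tau$ need not be asymptotically normal.

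In the regression model, suppose that $Y_i-\tau_0A_i$ is unaffected by treatment and that the prior does not depend on the outcomes. The theorem then applies to $Y_i-\tau_0A_i$. Under the same conditions, with $\tau-\tau_0$ in place of $\tau$, equal-tailed credible intervals have at least their nominal coverage in the limit.

\subsection{Power and the hypothesis of zero marginal effect}\label{sec:power}

We return to model (\ref{eq:model}), with participants drawn independently from a distribution $\P$ under simple 1:1 randomization. Write $d_i(\theta)=d_\theta(Z_i)$ and $\|d\|_n^2=n^{-1}\sum_id(Z_i)^2$. Let $\mu_n$ be the blinded posterior of $\theta$.

\begin{assumption}\label{a:limit}
Under the prior, $\psi(\theta)>0$, and $\rho$ is uniform on $[-1/2,1/2]$ and independent of $\theta$. There is a function $D$ with $|D|\le1$ and $\sigma_D^2=\E D(Z_1)^2>0$ such that, for each fixed $\eta>0$,
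\[
\mu_n\{\theta:\|d_\theta-D\|_n>\eta\}=o_P(n^{-1/2}).
\]
\end{assumption}

This concerns the posterior mass outside a fixed neighborhood, which consistency theorems typically show to be exponentially small. It imposes no rate of contraction, and the limit may be misspecified.

\begin{assumption}\label{a:donsker}
$D$ and all the $d_\theta$ belong to a fixed $\P$-Donsker class of functions bounded by one. Every $d$ in this class satisfies $\E\{A_1d(Z_1)\}=0$ and $\E d(Z_1)^2\ge c_0>0$.
\end{assumption}

\begin{theorem}\label{thm:power}
Assume \ref{a:prior}, \ref{a:limit}, and either \ref{a:null} or \ref{a:donsker}. Let $T_n=\sum_iA_iD(Z_i)/(\sigma_D\sqrt n)$. Then $T_n\rightsquigarrow N(0,1)$ under $\P$. Moreover, both $p$ and $p^*$ equal $\Phi(-T_n)+o_P(1)$, under $\P$ and under any contiguous sequence of alternatives.
\end{theorem}

Suppose that $\psi$ is the difference in the mean of an uncensored score $h(Y)\in[0,1]$. Take any prior for a pooled distribution $\bar q_\theta(y\mid w)$ under which $h$ is not degenerate. Let $f_\theta(w)$ be the conditional mean of $h$ under $\bar q_\theta$, and set
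\[
q_{\theta,a}(y\mid w)=\bar q_\theta(y\mid w)\,[1+a\{h(y)-f_\theta(w)\}].
\]
Then $d_\theta=h(Y)-f_\theta(W)$ and $\E(A_1d_\theta)=\psi/2$. The mean condition in \ref{a:donsker} is therefore exactly the hypothesis of zero marginal effect, with heterogeneous effects allowed.

If $f_\theta$ converges to $f_\infty$, then at $\psi=0$ the function $2A_1D(Z_1)$ is the influence function of the augmented inverse probability weighted estimator that uses $f_\infty$. Consider regular alternatives with $\sqrt n\,\psi\to\gamma$. By Le Cam's third lemma, the power of both tests tends to
\[
\Phi\{\gamma/(2\sigma_D)-\Phi^{-1}(1-\alpha)\}.
\]
When $f_\infty(W)=\E\{h(Y)\mid W\}$, this influence function is the efficient one. The limit is then the semiparametric power bound (van der Vaart, 1998, Theorem 25.44). Thus the finite-sample guarantee of Theorem~\ref{thm:main} costs no first-order power.

\section{Examples}\label{sec:examples}

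The following calculations show where the results stop.

\emph{The constants.} Let $Y$ be binary. Take a single $\theta$ with $f_\theta=g_\theta=1/2$, and let $\rho$ be uniform on $[-1,1]$. Let $M$ count the participants with $A_i=2Y_i-1$, and let $B$ be binomial with parameters $(n,1/2)$. The beta--binomial identity gives $p=\P(B>M)+\frac12\P(B=M)$, the mid-$p$-value of the sign test. Hence $\P(p^*\le\alpha)\to\alpha$, and the first bound in Theorem~\ref{thm:main} is sharp. Also $p=2^{-n-1}$ with probability $2^{-n}$, so the constant $4$ cannot be lowered below $2$.

\emph{Unimodality.} In the same example, let $\rho=\pm1/2$ with equal probabilities. Then $p=(1+3^{2M-n})^{-1}$, and the type 1 error of both tests tends to $1/2$.

\emph{Unknown variance.} Fit $Y_i=\tau A_i+\sigma\varepsilon_i$ with $\sigma$ fixed and a flat prior on $\tau$. Then $p=\Phi\{-\sum_iA_iY_i/(\sigma\sqrt n)\}$, whose limiting type 1 error exceeds $\alpha$ whenever $\E Y^2>\sigma^2$. The prior on $\sigma$ is what calibrates the posterior in Theorem~\ref{thm:gauss}.

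\emph{The null hypothesis.} Let $W$ be binary and modify the first example by taking $g_\theta(w)=w/2$. Suppose treatment helps when $W=1$ and harms when $W=0$, with zero marginal effect. Then $p^*\to0$. A guarantee under zero marginal effect therefore requires some restriction on the prior, such as the one in Section~\ref{sec:power}.

\section{Recommendations and future directions}

In a 1:1 trial, the prior on the covariate effects can be chosen for power alone, provided that the contrast is modeled as in (\ref{eq:model}) and \ref{a:prior} holds. We recommend reporting $p^*$ together with $p$. The test based on $p^*$ needs no cross-fitting, variance estimate or calibration by simulation. When the hypothesis of zero marginal effect also matters, we recommend the contrast of Section~\ref{sec:power}. With a conventional normal or probit model, $Q_\eta$ should be reported.

Our bounds are one-sided. The test can be conservative in small trials, where a single label matters, and when the blinded posterior is diffuse. A randomization test then recovers the unused level, at an additional computational cost. We have not studied the size of this loss by simulation.

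Several questions remain open. We do not know whether the constant $4$ can be replaced by $2$, or whether deleting one label can replace switching it. Unequal allocation removes the symmetry that our proof uses. Repeated looks at the posterior during a trial are also not covered.

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Altham, P. M. E. (1969). Exact Bayesian analysis of a $2\times2$ contingency table, and Fisher's ``exact'' significance test. \emph{J. R. Stat. Soc. B} 31, 261--269.
\item Arnaudon, M., Bonnefont, M. and Joulin, A. (2018). Intertwinings and generalized Brascamp--Lieb inequalities. \emph{Rev. Mat. Iberoam.} 34.
\item Breunig, C., Liu, R. and Yu, Z. (2025a). Double robust Bayesian inference on average treatment effects. \emph{Econometrica} 93.
\item Breunig, C., Liu, R. and Yu, Z. (2025b). Robust semiparametric inference for Bayesian additive regression trees. arXiv:2509.24634.
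\item Casella, G. and Berger, R. L. (1987). Reconciling Bayesian and frequentist evidence in the one-sided testing problem. \emph{J. Amer. Statist. Assoc.} 82, 106--111.
\item Chernozhukov, V. et al.\ (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21, C1--C68.
\item Chipman, H. A., George, E. I. and McCulloch, R. E. (2010). BART: Bayesian additive regression trees. \emph{Ann. Appl. Stat.} 4.
\item Ding, P. and Guo, T. (2023). Posterior predictive propensity scores and $p$-values. arXiv:2202.08368.
\item Fava, B. (2026). Cross-fitting under nonregularity: normality and inference via locality. arXiv:2610.02944.
\item Fisher, R. A. (1935). \emph{The Design of Experiments}. Oliver and Boyd.
\item Frank, R. L. and Seiringer, R. (2008). Non-linear ground state representations and sharp Hardy inequalities. \emph{J. Funct. Anal.} 255.
\item He, E. and Yan, Z. (2026). Non-normal limits and joint calibration of cross-fitted heterogeneity tests. arXiv:2611.15333.
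\item Helffer, B. (1998). Remarks on decay of correlations and Witten Laplacians, Brascamp--Lieb inequalities and semiclassical limit. \emph{J. Funct. Anal.} 155.
\item Huch, E., Feinberg, F. and Dempsey, W. (2025). Robust Bayesian inference of causal effects via randomization distributions. arXiv:2511.00676.
\item Kleijn, B. J. K. and van der Vaart, A. W. (2012). The Bernstein--von Mises theorem under misspecification. \emph{Electron. J. Stat.} 6.
\item Li, X. and Zhao, A. (2026). Design-based theory for causal inference from adaptive experiments. arXiv:2602.21998.
\item Ray, K. and van der Vaart, A. W. (2020). Semiparametric Bayesian causal inference. \emph{Ann. Statist.} 48.
\item Rosenbaum, P. R. (2002). Covariance adjustment in randomized experiments and observational studies. \emph{Statist. Sci.} 17.
\item Rosenblum, M. and van der Laan, M. J. (2009). Using regression models to analyze randomized trials: asymptotically valid hypothesis tests despite incorrectly specified models. \emph{Biometrics} 65.
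\item Rubin, D. B. (1984). Bayesianly justifiable and relevant frequency calculations for the applied statistician. \emph{Ann. Statist.} 12.
\item Sandoval, R. J., Balakrishnan, S., Feller, A., Jordan, M. I. and Waudby-Smith, I. (2026). On nonasymptotic confidence intervals for treatment effects in randomized experiments. arXiv:2601.11744.
\item van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\item Van Lancker, K., D\'iaz, I. and Vansteelandt, S. (2024). Automated, efficient and model-free inference for randomized clinical trials via data-driven covariate adjustment. arXiv:2404.11150.
\item Wager, S., Du, W., Taylor, J. and Tibshirani, R. (2016). High-dimensional regression adjustments in randomized experiments. \emph{Proc. Natl. Acad. Sci.} 113.
\item Walsh, M. et al.\ (2014). The statistical significance of randomized controlled trial results is frequently fragile: a case for a fragility index. \emph{J. Clin. Epidemiol.} 67.
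\item Wang, B., Ogburn, E. L. and Rosenblum, M. (2019). Analysis of covariance in randomized trials: more precision and valid confidence intervals, without model assumptions. \emph{Biometrics} 75.
\item Williams, N., Rosenblum, M. and D\'iaz, I. (2021). Optimizing precision and power by machine learning in randomized trials, with an application to COVID-19. arXiv preprint.
\item Zhao, A. and Ding, P. (2021). Covariate-adjusted Fisher randomization tests for the average treatment effect. \emph{J. Econometrics} 225.
\end{list}}

\appendix

\section{An inequality on the discrete cube}\label{app:cube}

In this appendix, $\P$ and $\E$ refer to a uniform point $x\in\{-1,1\}^n$, and $x^i$ is $x$ with coordinate $i$ reversed. Define
\[
\partial_ig(x)=x_i\,\frac{g(x)-g(x^i)}2,\qquad Ng(x)=\frac12\sum_{i=1}^n\{g(x)-g(x^i)\}.
\]
The monomials $x_J=\prod_{i\in J}x_i$ form an orthonormal basis, and $Nx_J=|J|x_J$. Expanding in this basis gives
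\begin{equation}\label{eq:fourier}
\E(f\,Ng)=\sum_i\E(\partial_if\,\partial_ig),\qquad
\sum_i\E\{\partial_ig\,(1+N)\partial_ig\}=\E(Ng)^2 .
\end{equation}

\begin{theorem}\label{thm:cube}
Let $U>0$ satisfy $(1+N)U\ge0$. Put
\[
p_0(x)=\frac{U(-x)}{U(x)+U(-x)},\qquad p_0^*(x)=\max\{p_0(x),p_0(x^1),\ldots,p_0(x^n)\}.
\]
Then for every $\alpha\in(0,1/2)$,
\[
\P(p_0^*\le\alpha)+\E\big[(1-p_0/\alpha)_+\one\{p_0^*>\alpha\}\big]\le\alpha .
\]
\end{theorem}

Two ingredients of the proof are known. One is the use of the commutation identity in (\ref{eq:fourier}) to bound a variance, as in Helffer (1998), combined with a positive multiplier, as in Arnaudon et al.\ (2018). The other is the following ground state inequality (see Frank and Seiringer, 2008). The new steps are the construction of the multiplier from the pair $U(x),U(-x)$, and the choice of a circular arc in Lemma~\ref{lem:arc}, which yields the exact level.

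\begin{lemma}\label{lem:hardy}
Let $F>0$ and $H=(1+N)F/F$. Then $\E\{H\sum_i(\partial_ig)^2\}\le\E(Ng)^2$ for every $g$.
\end{lemma}

\begin{proof}
For real $y,y'$ and positive $s,s'$, we have $(y^2/s-y'^2/s')(s-s')\le(y-y')^2$. Applying this on each edge of the cube, the first identity in (\ref{eq:fourier}) gives $\E\{(f^2/F)NF\}\le\E(f\,Nf)$ for every $f$. Hence $\E(Hf^2)\le\E\{f(1+N)f\}$. Take $f=\partial_ig$, sum over $i$, and use the second identity in (\ref{eq:fourier}).
\end{proof}

Let $\kappa=1-2\alpha\in(0,1)$, and define
\[
w(r)=\begin{cases}\sqrt{\kappa-r^2},&|r|\le\kappa,\\[2pt]
\sqrt{\kappa/(1-\kappa)}\,(1-|r|),&\kappa\le|r|\le1.\end{cases}
\]
The graph of $w$ is a circular arc continued by its tangents. The function $w$ is concave, continuously differentiable, positive on $(-1,1)$, and zero at $\pm1$. Let $\bar r$ be the point of $[-\kappa,\kappa]$ nearest to $r$, and define $\omega(r)\in(-\pi/2,\pi/2)$ by $\bar r=\sqrt\kappa\sin\omega(r)$. Then $w(\bar r)=\sqrt\kappa\cos\omega(r)$ and $w'(r)=-\tan\omega(r)$. Finally, put
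\[
B(s;r)=w(r)+w'(r)(s-r)-w(s)\ge0,\qquad c(r)=\frac1{\sqrt\kappa\cos^3\omega(r)} .
\]

\begin{lemma}\label{lem:arc}
For all $r,s\in(-1,1)$,
\[
\{\tan\omega(r)-\tan\omega(s)\}^2\le2\sqrt{c(r)B(s;r)\;c(s)B(r;s)} .
\]
\end{lemma}

\begin{proof}
The tangent lines to $w$ at $r$ and $\bar r$ coincide, so $B(s;r)=B(s;\bar r)$. The function $B(\cdot\,;\bar r)$ is convex with its minimum at $\bar r$, and $\bar s$ lies between $\bar r$ and $s$. Hence $B(s;r)\ge B(\bar s;\bar r)$. Writing $\omega=\omega(r)$ and $\omega'=\omega(s)$, direct substitution gives
\[
c(r)B(\bar s;\bar r)=\frac{1-\cos(\omega-\omega')}{\cos^4\omega}.
\]
The same argument applies with $r$ and $s$ exchanged. The right side of the claim is therefore at least
\[
\frac{2\{1-\cos(\omega-\omega')\}}{\cos^2\omega\cos^2\omega'}\ge\frac{\sin^2(\omega-\omega')}{\cos^2\omega\cos^2\omega'}=(\tan\omega-\tan\omega')^2. \qedhere
\]
\end{proof}

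\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $V(x)=U(-x)$, which also satisfies $(1+N)V\ge0$. Define functions on the cube by
\[
S=U+V,\qquad r=\frac{U-V}S=1-2p_0,\qquad F=S\,w(r),\qquad \varphi=\tan\omega(r).
\]
Write $B_i(x)=B(r(x^i);r(x))$ and $H=(1+N)F/F$.

\emph{Step 1: a lower bound for $H$.} Fix $x$, and let $T$ be the tangent line to $w$ at $r(x)$. Since $T$ is affine,
\[
S\,T(r)=T(1)\,U+T(-1)\,V .
\]
By concavity, $T(\pm1)\ge w(\pm1)=0$. Thus $1+N$ maps $S\,T(r)$ to a nonnegative function. The difference $S\,T(r)-F$ vanishes at $x$ and equals $S(x^i)B_i(x)$ at $x^i$. It follows that
\begin{equation}\label{eq:step1}
H(x)F(x)=(1+N)F(x)\ge\frac12\sum_iS(x^i)B_i(x)\ge0 .
\end{equation}

\emph{Step 2: a bound on each edge.} Let $I(x)=1$ if $\varphi(x^i)\ne\varphi(x)$ for some $i$, and let $I(x)=0$ otherwise. Define $k_i\ge0$ by
\[
k_i(x)^2=I(x)\,c(r(x))\,\frac{S(x^i)B_i(x)}{2S(x)} .
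\]
By (\ref{eq:step1}),
\begin{equation}\label{eq:ksum}
\sum_ik_i^2\le I\,c(r)\,w(r)\,H .
\end{equation}
If $\varphi(x^i)\ne\varphi(x)$, then $I=1$ at both $x$ and $x^i$. The values of $S$ cancel in the product $k_i(x)k_i(x^i)$, so Lemma~\ref{lem:arc} gives
\[
\{\varphi(x)-\varphi(x^i)\}^2\le4k_i(x)k_i(x^i)\le\{k_i(x)+k_i(x^i)\}^2 .
\]
Consequently, for all $x$ and $i$,
\begin{equation}\label{eq:edge}
|\partial_i\varphi(x)|\le\tfrac12\{k_i(x)+k_i(x^i)\}.
\end{equation}

\emph{Step 3: a variance inequality.} The function $\varphi$ is odd in $x$, so it has mean zero and equals $Ng$ for some $g$. Note that $\partial_ig$ does not depend on $x_i$. We apply in turn (\ref{eq:fourier}), (\ref{eq:edge}), the Cauchy--Schwarz inequality with (\ref{eq:ksum}), and Lemma~\ref{lem:hardy}:
\begin{align*}
\E\varphi^2=\sum_i\E(\partial_i\varphi\,\partial_ig)
&\le\sum_i\E(k_i|\partial_ig|)\\
&\le[\E\{I\,c(r)w(r)\}]^{1/2}\Big[\E\Big\{H\sum_i(\partial_ig)^2\Big\}\Big]^{1/2}\\
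&\le[\E\{I\,c(r)w(r)\}]^{1/2}(\E\varphi^2)^{1/2}.
\end{align*}
Hence $\E\varphi^2\le\E\{I\,c(r)w(r)\}$. Since $c(r)w(\bar r)=1+\varphi^2$, this reads
\begin{equation}\label{eq:var}
\E\left[(1+\varphi^2)\left\{1-I\,\frac{w(r)}{w(\bar r)}\right\}\right]\le1 .
\end{equation}

\emph{Step 4: the tails.} The integrand in (\ref{eq:var}) is even in $x$. It is nonnegative because $w(r)\le w(\bar r)$. On $\{r\ge\kappa\}=\{p_0\le\alpha\}$ we have
\[
1+\varphi^2=\frac1{1-\kappa}=\frac1{2\alpha},\qquad \frac{w(r)}{w(\bar r)}=\frac{p_0}\alpha .
\]
The disjoint set $\{r\le-\kappa\}$ contributes the same amount to the expectation. Therefore
\[
\E\big[\one\{p_0\le\alpha\}(1-I\,p_0/\alpha)\big]\le\alpha .
\]
If $p_0^*(x)\le\alpha$, then $r\ge\kappa$ at $x$ and at all of its neighbors, so $I(x)=0$. At all other points we use $I\le1$. This proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

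We condition on $Z$ throughout. The following lemma connects the posterior to Theorem~\ref{thm:cube}.

\begin{lemma}\label{lem:super}
Let $\nu$ be a finite nonzero measure on $[-1,1]^n$, and let
\begin{equation}\label{eq:U}
U(x)=\int\!\!\int_0^1\prod_{i=1}^n(1+t\,x_ie_i)\,\dd t\,\nu(\dd e).
\end{equation}
Then $U>0$ and $(1+N)U\ge0$.
\end{lemma}

\begin{proof}
Positivity is clear. Since $Nx_J=|J|x_J$, the operator $N$ acts on the product in (\ref{eq:U}) as $t\,\partial/\partial t$. Thus
\[
(1+N)U(x)=\int\!\!\int_0^1\frac{\partial}{\partial t}\Big\{t\prod_i(1+t\,x_ie_i)\Big\}\dd t\,\nu(\dd e)=\int\prod_i(1+x_ie_i)\,\nu(\dd e)\ge0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A symmetric unimodal distribution is a mixture of centered uniform distributions (Khinchine's theorem). By \ref{a:prior}, we may therefore write $\rho=R\beta$, where $\beta\in[0,1]$ and $R$ is uniform on $[-1,1]$ and independent of $(\theta,\beta)$. This independence also holds under the blinded posterior, because $\bar\ell_i$ depends only on $\theta$.

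On the event $\beta\psi(\theta)\ne0$, put
\[
t=R\,\mathrm{sign}\,\psi(\theta),\qquad e_i=\beta\,d_i(\theta)\,\mathrm{sign}\,\psi(\theta).
\]
Under the blinded posterior and on this event, $t$ is uniform on $[-1,1]$ and independent of $e$. The estimand has the sign of $t$. Let $\nu$ be the blinded posterior distribution of $e$ restricted to this event. If $\nu=0$, then $p\equiv1$ and there is nothing to prove.

Otherwise define $U$ by (\ref{eq:U}). By (\ref{eq:lik}), under the assignment $x$ the posterior probabilities of a positive, negative and zero estimand are proportional to $U(x)$, $U(-x)$ and some $U_0(x)\ge0$. Hence
\begin{equation}\label{eq:p}
p(x)=\frac{U(-x)+U_0(x)}{U(x)+U(-x)+U_0(x)}\ge p_0(x),
\end{equation}
and so $p^*\ge p_0^*$. By \ref{a:null}, Lemma~\ref{lem:super} and Theorem~\ref{thm:cube}, $\P(p^*\le\alpha)\le\alpha$.

Theorem~\ref{thm:cube} also implies $\E(1-p_0/\alpha)_+\le\alpha$. For $\alpha<1/4$, using this at level $2\alpha$ gives
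\[
\P(p\le\alpha)\le\P(p_0\le\alpha)\le2\,\E\{1-p_0/(2\alpha)\}_+\le4\alpha .
\]
For $\alpha\ge1/4$ the second bound is trivial.
\end{proof}

We now verify the claim about the composite hypothesis for binary outcomes. Put $\xi_i=A_i(2Y_i-1)$. If treatment is beneficial at no covariate value, Bayes' rule shows that, given $Z$, the $\xi_i$ are independent with $\P(\xi_i=1\mid Z)\le1/2$. Since $g_\theta\ge0$, we have $A_id_i=\xi_i|d_i|$. In (\ref{eq:p}), the term $U(A)$ is then nondecreasing in each $\xi_i$, the term $U(-A)$ is nonincreasing, and $U_0$ is constant. Both $p$ and $p^*$ are thus nonincreasing in each $\xi_i$. The rejection probabilities are largest when the $\xi_i$ are uniform, which is \ref{a:null}.

\section{Proofs of Corollary~\ref{cor:smooth} and Theorem~\ref{thm:gauss}}

Both proofs compare the posterior with one of the form (\ref{eq:U}).

\begin{lemma}\label{lem:compare}
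Let $U$ be as in (\ref{eq:U}), with $\nu$ supported on $[-\eta,\eta]^n$ for some $\eta\le1/2$. Suppose that $|\log(\widetilde U/U)|\le\epsilon$, and let $\widetilde p(x)=\widetilde U(-x)/\{\widetilde U(x)+\widetilde U(-x)\}$. Then $\P(\widetilde p\le\alpha)\le\alpha e^{2\epsilon+6\eta}$ for all $\alpha<1/2$.
\end{lemma}

\begin{proof}
Reversing one coordinate changes $U$ by a factor of at most $(1+\eta)/(1-\eta)\le e^{3\eta}$. Let $\gamma=e^{2\epsilon+6\eta}$. The odds of $p_0$, at $x$ and at each neighbor of $x$, are then at most $\gamma$ times the odds of $\widetilde p(x)$. Hence $p_0^*\le\gamma\widetilde p$. If $\gamma\alpha<1/2$, apply Theorem~\ref{thm:cube}. Otherwise use $\P(\widetilde p\le\alpha)\le1/2$, which follows from $\widetilde p(x)+\widetilde p(-x)=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
We may assume that $\tau\ne0$ has positive blinded posterior probability. Let $\widetilde U(x)$ be the integral of $\prod_i\{1+x_id_i(\theta,\tau)\}$ over $\tau>0$ under the blinded posterior. By symmetry, the integral over $\tau<0$ is $\widetilde U(-x)$, so $p\ge\widetilde p$.

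Define $U$ in the same way with $\tau\dot d_i(\theta)$ in place of $d_i(\theta,\tau)$. By Khinchine's theorem, $U$ has the form (\ref{eq:U}) with $\nu$ supported on $[-\epsilon_1,\epsilon_1]^n$. All factors in both products are at least $1/2$, so $|\log(\widetilde U/U)|\le2\epsilon_2$. Now apply Lemma~\ref{lem:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
\emph{Integrating out the variance.} Put
\[
\lambda=\tau/v,\qquad k=n/2+a_0-1,\qquad s=\|u\|_2^2/2+b_0,\qquad y=n\lambda^2s/(2k).
\]
In the coordinates $(u,\lambda,v)$, the posterior under the assignment $x$ is proportional to
\[
e^{\lambda\langle u,x\rangle}\,v^{-k-1}e^{-s/v}e^{-n\lambda^2v/2}\,G(\dd u)\,\dd\lambda\,\dd v .
\]
Integrating over $v$ leaves a multiple of
\[
e^{\lambda\langle u,x\rangle}\,J(u,\lambda)\,s^{-k}\,G(\dd u)\,\dd\lambda,\qquad J(u,\lambda)=\E\exp(-yk/\Gamma),
\]
where $\Gamma$ is a gamma variable with shape $k$ and unit scale. The set $\mathcal R_\eta$ becomes $|\lambda|\le\lambda_u$, where $\lambda_u=\eta/(\|u\|_3+\sqrt{b_0})$.

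\emph{Comparison on $\mathcal R_\eta$.} Since $n\ge6$, we have $k\ge n/3$ and $k-1\ge k/2$. On $\mathcal R_\eta$, H\"older's inequality gives $\lambda^2s\le n^{1/3}\eta^2$. Hence $y\le\frac32n^{1/3}\eta^2\le k/2$.

Jensen's inequality gives $\log J\ge-yk/(k-1)$. The tangent bound $k/\Gamma\ge2-\Gamma/k$ gives
\[
\log J\le-2y-k\log(1-y/k)\le-y+y^2/k .
\]
Thus $|\log J+y|\le\max\{y/(k-1),\,y^2/k\}\le9\eta^2$. In addition,
\[
\big|y-\lambda^2\|u\|_2^2/2\big|\le\frac{|1-a_0|}k\,\lambda^2s+\lambda^2b_0\le(3|1-a_0|+1)\,\eta^2 .
\]
Since $\max_i|\lambda u_i|\le\eta\le1/2$, Taylor's theorem gives
\[
\Big|\sum_i\log(1+\lambda u_ix_i)-\lambda\langle u,x\rangle+\lambda^2\|u\|_2^2/2\Big|\le\sum_i|\lambda u_i|^3\le\eta^3 .
\]
Combining these bounds, on $\mathcal R_\eta$ and for every $x$,
\begin{equation}\label{eq:cmp}
\Big|\log\{e^{\lambda\langle u,x\rangle}J(u,\lambda)\}-\sum_i\log(1+\lambda u_ix_i)\Big|\le\epsilon:=(3|1-a_0|+11)\,\eta^2 .
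\end{equation}

\emph{Conclusion.} Let
\[
\widetilde U(x)=\int\!\!\int_0^{\lambda_u}e^{\lambda\langle u,x\rangle}J(u,\lambda)\,\dd\lambda\;s^{-k}G(\dd u).
\]
Since $J$ is even in $\lambda$, the corresponding integral over $[-\lambda_u,0]$ is $\widetilde U(-x)$. Let $\nu$ be the image of $\lambda_us^{-k}G(\dd u)$ under the map $u\mapsto\lambda_uu$. It is supported on $[-\eta,\eta]^n$. If $Q_\eta=0$ for every assignment, there is nothing to prove. Otherwise (\ref{eq:cmp}) shows that $\nu$ is finite and nonzero, and that $|\log(\widetilde U/U)|\le\epsilon$ for $U$ in (\ref{eq:U}).

Whenever $Q_\eta>0$, the function $\widetilde p$ is the posterior probability of $\tau<0$ given $\mathcal R_\eta$, so $p\ge Q_\eta\widetilde p$. The event in the theorem therefore implies $\widetilde p\le\alpha/(1-\delta)$. If $\alpha/(1-\delta)<1/2$, Lemma~\ref{lem:compare} gives the result with $C=3|1-a_0|+17$. Otherwise $\P(p\le\alpha)\le1/2$ suffices, and this holds because $p(x)+p(-x)\ge1$.
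\end{proof}

\section{Proof of Theorem~\ref{thm:power}}

\begin{proof}
Under either \ref{a:null} or \ref{a:donsker}, $A_1D(Z_1)$ has mean zero and variance $\sigma_D^2$. The central limit theorem gives $T_n\rightsquigarrow N(0,1)$. It is enough to prove the expansion under $\P$, since $o_P(1)$ terms remain so under contiguous alternatives.

Put $t=\sqrt n\rho$ and $S_n=\sigma_DT_n$, and define
\begin{align*}
L_d(t)&=\prod_i\{1+tA_id(Z_i)/\sqrt n\},\\
m_n(t)&=\one\{|t|\le\sqrt n/2\}\int L_{d_\theta}(t)\,\mu_n(\dd\theta),\\
\Lambda_n(t)&=\exp(tS_n-t^2\sigma_D^2/2).
\end{align*}
The posterior density of $t$ is proportional to $m_n$. We will show that
\begin{equation}\label{eq:L1}
\int|m_n(t)-\Lambda_n(t)|\,\dd t=o_P(1).
\end{equation}
Since $\int\Lambda_n\ge\sqrt{2\pi}/\sigma_D$, this gives $p=\Phi(-T_n)+o_P(1)$. Switching any one label changes $m_n(t)$ by at most $4|t|n^{-1/2}m_n(t)$. The integral of this bound is at most
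\[
2\int|m_n-\Lambda_n|+4n^{-1/2}\int|t|\Lambda_n(t)\,\dd t=o_P(1).
\]
Hence $p^*=p+o_P(1)$.

By \ref{a:limit}, there is a sequence $\eta_n\to0$ such that $\Theta_n=\{\theta:\|d_\theta-D\|_n\le\eta_n\}$ satisfies $\mu_n(\Theta_n^c)=o_P(n^{-1/2})$. Uniformly on $\Theta_n$, both $\|d_\theta\|_n^2$ and the empirical inner product $\langle d_\theta,D\rangle_n$ tend to $\sigma_D^2$ in probability. Taylor's theorem gives, uniformly over $|d|\le1$ and bounded $t$,
\begin{equation}\label{eq:taylor}
\log L_d(t)=t\,n^{-1/2}\sum_iA_id(Z_i)-t^2\|d\|_n^2/2+O(n^{-1/2}).
\end{equation}
In particular, $L_D-\Lambda_n\to0$ in probability, uniformly on bounded sets. Since $S_n$ is tight, the integral of $\Lambda_n$ over $|t|>T$ is negligible as $T\to\infty$.

\emph{The case of \ref{a:null}.} Let $\E'$ denote expectation over $A$ given $Z$. For $|t|\le\sqrt n/2$, $L_d(t)$ is the density, relative to the uniform distribution, of independent labels with means $t\,d(Z_i)/\sqrt n$. In particular $\E'L_d(t)=1$. The contribution of $\Theta_n^c$ to $\int m_n$ thus has conditional mean $\sqrt n\,\mu_n(\Theta_n^c)=o_P(1)$.

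Under the distribution with density $L_d(t)$, the statistic $S_n$ has mean $t\langle d,D\rangle_n$ and variance at most one. Fix $R>0$. With probability tending to one, Chebyshev's inequality gives, for all $\theta\in\Theta_n$ and $2R/\sigma_D^2<|t|\le\sqrt n/2$,
\[
\E'\big[L_{d_\theta}(t)\one\{|S_n|\le R\}\big]\le\big(|t|\sigma_D^2/2-R\big)^{-2}.
\]
This bound is integrable at infinity, and $S_n$ is tight. The contribution of $|t|>T$ is therefore negligible as $T\to\infty$.

For $|t|\le T$, writing $d_i=d(Z_i)$ and $D_i=D(Z_i)$, we have
\[
\E'\{L_d(t)-L_D(t)\}^2=\prod_i\Big(1+\frac{t^2d_i^2}n\Big)-2\prod_i\Big(1+\frac{t^2d_iD_i}n\Big)+\prod_i\Big(1+\frac{t^2D_i^2}n\Big).
\]
For $d=d_\theta$, each product tends to $\exp(t^2\sigma_D^2)$, uniformly over $\theta\in\Theta_n$ and $|t|\le T$. Integrating over $\theta$ and $t$, and using $\mu_n(\Theta_n)\to1$, proves (\ref{eq:L1}).

\emph{The case of \ref{a:donsker}.} Products of uniformly bounded Donsker classes are Donsker. The process $\mathbb G_n(d)=n^{-1/2}\sum_iA_id(Z_i)$ is centered by \ref{a:donsker}. It is therefore asymptotically equicontinuous in the $L_2(\P)$ norm, and $K_n=\sup_d|\mathbb G_n(d)|=O_P(1)$. The norms $\|d\|_n$ and $\|d-D\|_n$ converge uniformly to their population versions.

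We have $\log(1+z)\le z-z^2/3$ for $|z|\le1/2$. Hence, with probability tending to one,
\[
L_d(t)\le\exp(|t|K_n-c_0t^2/4)
\]
for all $d$ in the class and all $|t|\le\sqrt n/2$. This integrable bound makes the contributions of $\Theta_n^c$ and of large $|t|$ negligible. For $\theta\in\Theta_n$ and bounded $t$, equicontinuity and (\ref{eq:taylor}) give $L_{d_\theta}(t)-\Lambda_n(t)=o_P(1)$ uniformly. This proves (\ref{eq:L1}).
\end{proof}

\end{document}
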